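# A short proof of the formula for the mean length of the longest $k$-alternating subsequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong conjectured, and Cai proved, that the longest $k$-alternating subsequence of a random permutation of $\{1,\dots,n\}$ has mean length $(4(n-k)+5)/6$ for $1\le k<n$. We give a self-contained one-page proof. We write the length as a sum of scores, one for each letter. Erasing $k-1$ letters turns each score into a score for $k=1$, where the mean can be read off.

## 1. Introduction

We regard a permutation $w\in\mathfrak S_n$ as a word in the letters $1,\dots,n$. Fix an integer $k\ge1$, and say that $y$ is *far below* $x$ if $y\le x-k$. A subsequence
$$x_1\,y_1\,x_2\,y_2\cdots$$
of $w$ is *$k$-alternating* if each $y_i$ is far below its one or two neighbours in the subsequence. The subsequence may end with an $x$ or a $y$, and it may be a single letter. Let $\mathrm{as}_k(w)$ be the greatest length of such a subsequence.

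**Theorem** (Cai [2]). *Let $1\le k<n$, and let $w$ be uniformly random in $\mathfrak S_n$. Then*
$$\mathbb E\,\mathrm{as}_k(w)=\frac{4(n-k)+5}{6}.$$

**Previous work.** The case $k=1$ is due to Stanley [5]. Bóna gave a short proof of that case by counting local extrema (see [5, Section 4]). Armstrong [1] conjectured the general formula. Pak and Pemantle [4] proved the estimate $2(n-k)/3+O(n^{2/3})$, using a greedy algorithm to reduce a continuous analogue to the case $k=1$.

Cai [2] proved the exact formula. He decomposes a permutation into maximal "$k$-ascending" and "$k$-descending" sections, characterizes their high endpoints, which he calls $k$-peaks, and computes the probability that each letter is a $k$-peak. His is the only earlier proof that I know of. The later paper [3], on the variance and the limit law, quotes the mean from [2].

**What is new.** The contribution of this note is a simpler proof of the full theorem. It has two new steps.

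1. An exact formula for $\mathrm{as}_k(w)$ as a sum over letters. It is proved by cutting $w$ at the low letters of an alternating subsequence and taking the maximum of each piece.
2. A direct reduction of the mean for $(n,k)$ to the mean for $(n-k+1,1)$. This explains why the answer depends only on $n-k$.

Three ideas are borrowed. Our definition of a $k$-peak is the condition that Cai derives in [2, Proposition 3.1]; in topographic language, it describes a summit of prominence at least $k$. Cai also observes, in proving [2, Proposition 3.3], that the $k-1$ values just below a letter do not affect this condition. Our final count for $k=1$ is a version of Bóna's argument. No result from these sources is assumed.

## 2. The proof

Call a letter $x$ of $w$ a *$k$-peak* if between $x$ and each larger letter of $w$ there stands a letter far below $x$. In particular, $n$ is always a $k$-peak. Define the *score* of $x$ by
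$$
s_k(x,w)=\begin{cases}
2&\text{if $x$ is a $k$-peak and some letter to its right is far below $x$,}\\
1&\text{if $x$ is any other $k$-peak,}\\
0&\text{if $x$ is not a $k$-peak.}
\end{cases}
$$

**Lemma.** *For every $w\in\mathfrak S_n$, we have $\displaystyle \mathrm{as}_k(w)=\sum_{x=1}^n s_k(x,w)$.*

*Proof.* ($\le$) Take a longest $k$-alternating subsequence $x_1y_1x_2y_2\cdots$. Removing the $y$'s cuts $w$ into blocks, and the $x$'s lie in different blocks. Let $z_i$ be the largest letter in the block of $x_i$. Since $z_i\ge x_i$, any $y$ bordering this block is far below $z_i$. Every letter larger than $z_i$ lies beyond such a border, so $z_i$ is a $k$-peak. It therefore scores at least $1$, and it scores $2$ if $y_i$ exists. Hence the total score is at least the number of $x$'s plus the number of $y$'s.

($\ge$) Now let $x_1,\dots,x_p$ be all the $k$-peaks, from left to right. Applying the definition of a $k$-peak to the smaller of $x_i$ and $x_{i+1}$ gives a letter $y_i$ that stands between them and is far below both. So $x_1y_1\cdots y_{p-1}x_p$ is $k$-alternating, and if $x_p$ scores $2$ we can append one more letter. The resulting length is $2(p-1)+s_k(x_p,w)$, which is at least the total score. ∎

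*Proof of the Theorem.* Put $m=n-k+1\ge2$, and let $u$ be uniformly random in $\mathfrak S_m$.

A letter $x<k$ of $w$ scores $0$, because $n$ is larger than $x$ and no letter is far below $x$. So fix $x$ with $k\le x\le n$. The definition of its score involves only $x$, the letters larger than $x$, and the letters far below $x$. Erase the other $k-1$ letters, namely $x-k+1,\dots,x-1$, and subtract $k-1$ from each of $x,\dots,n$.

This gives a permutation $w'\in\mathfrak S_m$. It is uniformly random, since each element of $\mathfrak S_m$ arises from $n!/m!$ choices of $w$. The letter $x$ has become $x-k+1$, and the letters that were far below it are now exactly the letters smaller than it. Thus
$$s_k(x,w)=s_1(x-k+1,\,w').$$
Take expectations, sum over $x=k,\dots,n$, and use the Lemma:
$$\mathbb E\,\mathrm{as}_k(w)=\mathbb E\sum_{j=1}^m s_1(j,u).\tag{1}$$

Finally, add up the scores of $u$ by position. A $1$-peak is just a letter with no larger neighbour. It scores $1$ if it is in the last position, and $2$ otherwise. The first and last letters of $u$ are each $1$-peaks with probability $1/2$. Each of the other $m-2$ letters is a $1$-peak with probability $1/3$, the chance that it is the largest of three. So the right side of (1) is
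$$2\cdot\frac12+(m-2)\cdot2\cdot\frac13+1\cdot\frac12=\frac{4m+1}{6}=\frac{4(n-k)+5}{6}.\qquad∎$$

## 3. Remarks

**An example.** Take $k=3$ and Cai's example $w=214386759$. The $3$-peaks are $8$, which scores $2$, and $9$, which scores $1$. So $\mathrm{as}_3(w)=3$, attained by $8\,5\,9$. For $x=8$ we erase $6$ and $7$ and relabel, obtaining $w'=2143657$. The letter $8$ has become the ordinary peak $6$, which again scores $2$.

**The reduction concerns only the mean.** By the Lemma for $k=1$, equation (1) says that $\mathbb E\,\mathrm{as}_k(w)=\mathbb E\,\mathrm{as}_1(u)$. The erased letters depend on $x$, and the two distributions can differ. For instance, $\mathrm{as}_2(3142)=4$, whereas $\mathrm{as}_1\le3$ on $\mathfrak S_3$. So in general no single map $\mathfrak S_n\to\mathfrak S_{n-k+1}$ carries $\mathrm{as}_k$ to $\mathrm{as}_1$, which is why we reduce one letter at a time.

**Comparison with Cai's proof.** The table lists the steps of [2], numbered as in the arXiv version, and what takes their place here.

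| Step in [2] | Here |
|---|---|
| Passing to a second statistic, the zigzagging length, whose mean differs by $1/2$ (Lemma 1.2) | Not needed: the scores sum to $\mathrm{as}_k$ itself |
| Prolongation, existence, intersection and covering properties of $k$-ascending and $k$-descending sections (Lemmas 2.4–2.7) | Not needed |
| Optimality of the subsequence of $k$-peaks and $k$-valleys, deduced from those lemmas (Proposition 2.8) | The two-paragraph Lemma, proved from the definitions |
| Characterization of the high endpoints of maximal sections (Proposition 3.1) | Not needed: sections never appear, so there is no equivalence to prove |
| Probability that a given letter is a $k$-peak, by successive insertions and a telescoping product (Proposition 3.3), followed by summing a quadratic | One erasure, followed by the probabilities $1/2$ and $1/3$ |

## References

[1] D. Armstrong, *Enumerative Combinatorics Problem Session*, in Oberwolfach Report No. 12/2014.

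[2] T. W. Cai, Average length of the longest $k$-alternating subsequence, *J. Combin. Theory Ser. A* **134** (2015), 51–57. arXiv:1502.01543.

[3] R. A. Çiçeksiz, Y. E. Demirci and Ü. Işlak, The variance and the asymptotic distribution of the length of longest $k$-alternating subsequences, *Discrete Math. Theor. Comput. Sci.* **25**:1 (2023), #12. arXiv:2107.12459.

[4] I. Pak and R. Pemantle, On the longest $k$-alternating subsequence, *Electron. J. Combin.* **22**(1) (2015), #P1.48. arXiv:1406.5207.

[5] R. P. Stanley, Longest alternating subsequences of permutations, *Michigan Math. J.* **57** (2008), 675–687. arXiv:math/0511419.
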